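\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\dint}{\,\mathrm d}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\conv}{conv}

\title{\bfseries The possible growth rates of random polytopes\\ in Euclidean and spherical convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The convex hull of $n$ uniform random points in a convex body in $\RR^d$ has an expected number of faces between $(\log n)^{d-1}$ and $n^{(d-1)/(d+1)}$, up to constants. We describe which intermediate orders occur. Every order $G(\log n)^{d-1}$ is attained, where $G$ is convex and increasing and $e^{-R/(d+1)}G(R)$ is non-increasing. For $d\le3$ there are no other orders, and for $d\ge4$ there are no others up to a power of $\log\log n$. No regularity of the body is assumed. A corresponding description is obtained for facet numbers in spherically convex sets, including those that contain a great subsphere.
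\end{abstract}

\section{Introduction}

Let $K\subset\RR^d$, $d\ge2$, be a convex body, let $K_n$ be the convex hull of $n$ independent uniform points in $K$, and let $f_k(K_n)$ be its number of $k$-faces, $0\le k\le d-1$. B\'ar\'any and Larman \cite{BL} and B\'ar\'any \cite{B} proved that
\begin{equation}\label{eq:BL}
(\log n)^{d-1}\lesssim \EE f_k(K_n)\lesssim n^{\frac{d-1}{d+1}}.
\end{equation}
Here $\lesssim$ denotes an inequality up to a constant factor for all large arguments, and $\asymp$ will denote such inequalities in both directions. Polytopes attain the lower order and balls attain the upper order.

Much less is known between these extremes. A typical body, in the sense of Baire category, oscillates between them \cite{BL}. Besau, Gusakova and Th\"ale \cite{BGT} found the intermediate orders $n^{(m-1)/(m+1)}(\log n)^{l-1}$ for facet numbers in products of balls, where $l$ factors have the largest dimension $m$. The expected vertex number increases with $n$, as shown by Aiger \cite{A} for $d=3$ and by Pafis and Tziotziou \cite{PT} for all $d\ge3$. Comparisons between two scales for log-concave measures are used by Pafis \cite{P}. For the related volume growth of Hilbert geometries, Vernicos \cite{V} constructed planar examples of intermediate growth, and Vernicos and Walsh \cite{VW} expressed the exponential rate through flag numbers.

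On the sphere, slower growth is possible. The expected facet number stays bounded in a half-sphere \cite{BHRS}. Besau, Gusakova, Reitzner, Sch\"utt, Th\"ale and Werner \cite{W} asked for models that interpolate between this behaviour and that of polytopes, and obtained the order $\log n$ for the right-angled spherical wedge. These examples lead to the general question: \emph{Which functions occur as the order of the expected face number of a random polytope?}

Call a positive function $G$ on a half-line $[R_0,\infty)$ \emph{$d$-admissible} if it is convex, increasing and unbounded, and $e^{-R/(d+1)}G(R)$ is non-increasing.

\begin{theorem}\label{thm:main}
For each $d\ge2$ there is $\kappa_d\ge0$, with $\kappa_2=\kappa_3=0$, such that the following holds.
\begin{itemize}
\item[(i)] For every convex body $K\subset\RR^d$ there is a $d$-admissible $G$ such that, for all $k$,
\[
\frac{G(\log n)^{d-1}}{(\log\log n)^{\kappa_d}}\lesssim\EE f_k(K_n)\lesssim G(\log n)^{d-1}.
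\]
\item[(ii)] For every $d$-admissible $G$ there is a convex body $K\subset\RR^d$ such that $\EE f_k(K_n)\asymp G(\log n)^{d-1}$ for all $k$.
\end{itemize}
\end{theorem}

The classification is thus exact for $d\le3$. We expect that $\kappa_d=0$ is possible in every dimension, but we do not prove this. The two sides of \eqref{eq:BL} correspond to $G(R)=R$ and $G(R)=e^{R/(d+1)}$. By (ii) and \eqref{eq:BL}, in every dimension the order $n^a(\log n)^b$, with $a,b\in\RR$, occurs if and only if
\[
(0,d-1)\le(a,b)\le\Big(\frac{d-1}{d+1},0\Big)\qquad\text{in the lexicographic order.}
\]
By Efron's identity, the theorem also describes the possible orders of the expected volume of $K\setminus K_n$.

Part (i) comes from an obstruction that involves three sample sizes: growth on one range of scales forces growth on all later ones.

\begin{theorem}\label{thm:three}
For every convex body $K\subset\RR^d$ there are $M_K,c_K>0$ with the following property. If $n_0<n_1\le n_2$ are sufficiently large and $\EE f_k(K_{n_1})\ge M_K\,\EE f_k(K_{n_0})$, then
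\[
\EE f_k(K_{n_2})\ge c_K\frac{\lambda^{d-1}}{(1+\log\lambda)^{\kappa_d}}\,\EE f_k(K_{n_1}),\qquad \lambda=\frac{\log(n_2/n_0)}{\log(n_1/n_0)}.
\]
\end{theorem}

For example, suppose that $\EE f_k(K_n)$ has order $n^a$, $a>0$, for $\sqrt N\le n\le N$. Then $\EE f_k(K_{N^2})\ge N^a(\log N)^{d-1-o(1)}$, whereas monotonicity gives only the order $N^a$.

Now let $K\subsetneq\Sp^d$ be a closed spherically convex set with interior points, and let $K_n^{(s)}$ be the spherical convex hull of $n$ uniform points in $K$. Unless $K$ is a half-sphere, its positive hull is a linear image of
\begin{equation}\label{eq:cone}
\pos(B\times\{1\})\times\RR^{d+1-j},\qquad 2\le j\le d+1,
\end{equation}
for a convex body $B\subset\RR^{j-1}$.

\begin{theorem}\label{thm:sphere}
If $j=d+1$, then $\EE f_{d-1}(K_n^{(s)})\asymp\EE f_0(B_n)$. If $2\le j\le d$, then
\[
\EE f_{d-1}(K_n^{(s)})\asymp\sum_{i=1}^n\frac{\EE f_0(B_i)}{i}.
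\]
Consequently, for $3\le j\le d$ the order $\int_{R_0}^{\log n}G(R)^{j-2}\dint R$ occurs for every $(j-1)$-admissible $G$. Up to a factor $(\log\log n)^{\kappa_{j-1}}$ there are no other orders.
\end{theorem}

For $3\le j\le d$ the orders therefore range from $(\log n)^{j-1}$ to $n^{(j-2)/j}$. The first is attained when $B$ is a polytope, in agreement with the order conjectured in \cite{W}.

After the preliminaries in Section \ref{sec:pre}, the proof proceeds in four steps. Section \ref{sec:1} reduces the problem to the volume of a star body of linear functionals. Section \ref{sec:2} covers this star body by few parallelotopes on which the support function of $K$ is almost linear. It uses the finite Nagata dimension of the space of ellipsoids \cite{LS}, in the spirit of Gromov's bounds for simplicial volume \cite{G}. Section \ref{sec:3} shows that each parallelotope contributes only a controlled volume that cannot be traced back to a smaller sample size. Section \ref{sec:4} constructs the bodies in (ii). Two arguments about functions of one variable are placed in the appendix.

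\section{Preliminaries}\label{sec:pre}

We write $|\cdot|$ for the volume of a set in its ambient dimension and for the norm of a vector, and $h_K$ for the support function. Constants $c,C,c_0,C_1,\dots$ are positive and depend only on $d$. Those implicit in $\lesssim$ and $\asymp$ may also depend on $K$ or $G$. Unless stated otherwise, $|K|=1$.

Let $K(t)$ be the wet part of $K$, that is, the union of its caps of volume at most $t$, and put $W_K(t)=|K(t)|/t$. We use the following results from \cite{BL,B}. First,
\begin{equation}\label{eq:wet}
\EE f_k(K_n)\asymp W_K(1/n).
\end{equation}
Second, $W_K(t)\le Ct^{-(d-1)/(d+1)}$ for all $t>0$, and $W_K(t)\le C(1+\log(1/t))^{d-1}$ for $t\le1$ if $K$ is a simplex. Third, by the economic cap covering theorem, for $t\le c$ the set $K(t)$ is covered by at most $CW_K(t)$ caps of volume at most $Ct$.

If $L\subset K$ is a convex body, then $K(t)\cap L\subset L(t)$. Hence $W$ is subadditive under decompositions into convex pieces. Applying this observation and the second result to the covering caps gives
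\begin{equation}\label{eq:Wslope}
W_K(te^{-r})\le Ce^{\frac{d-1}{d+1}r}W_K(t),\qquad t\le c,\ r\ge0.
\end{equation}

For $\theta\in\RR^d$ and $R\in\RR$ define
\begin{gather*}
\ell_\theta(x)=h_K(\theta)-\theta\cdot x,\qquad \cp(\theta)=\{x\in K:\ell_\theta(x)\le1\},\qquad\varphi(\theta)=|\cp(\theta)|,\\
D(R)=\{\theta:\varphi(\theta)\ge e^{-R}\},\qquad F(R)=F_K(R)=e^{-R}|D(R)|.
\end{gather*}
These definitions make sense for bodies of any volume, and $F_{AK}(R)=F_K(R+\log|\det A|)$ for invertible affine maps $A$. They also make sense for $d=1$, where $F=2$ on $[0,\infty)$.

Let $\lambda\ge1$, and let $z\in K$ satisfy $\ell_\theta(z)=0$. By convexity, $\cp(\theta/\lambda)\subset z+\lambda(\cp(\theta)-z)$. Moreover,
\begin{equation}\label{eq:scale}
\min\Big\{1,\frac{\lambda}{2d}\varphi(\theta)\Big\}\le\varphi(\theta/\lambda)\le\lambda^d\varphi(\theta).
\end{equation}
For the first inequality we may assume $\lambda\ge2$ and $\cp(\theta/\lambda)\ne K$. It then follows by joining the largest section of $\cp(\theta)$ orthogonal to $\theta$ to a point of $K$ at which $\ell_\theta=\lambda$.

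From \eqref{eq:scale} we get $e^{r/d}D(R)\subset D(R+r)\subset2de^rD(R)$ for $R,r\ge0$. Thus $F$ vanishes on $(-\infty,0)$, and
\begin{equation}\label{eq:F}
F(R)\le F(R+r)\le Ce^{(d-1)r}F(R),\qquad R,r\ge0.
\end{equation}
The shell $S(r)=D(r)\setminus D(r-1)$ therefore satisfies
\begin{equation}\label{eq:shell}
\tfrac12e^rF(r)\le|S(r)|\le e^rF(r),\qquad e^{-r}\le\varphi<e^{1-r}\ \text{ on }S(r).
\end{equation}

Let $\|\cdot\|_\theta$ be the support function of $\cp(\theta)-\cp(\theta)$. By John's theorem, the unit ball of this norm has volume between $c/\varphi(\theta)$ and $C/\varphi(\theta)$. We also use the Thompson-type metric
\[
\rho(\theta,\xi)=\max_{x\in K}\Big|\log\frac{1+\ell_\theta(x)}{1+\ell_\xi(x)}\Big|.
\]
It induces the usual topology on $\RR^d$ and has the usual bounded sets.

\begin{lemma}\label{lem:metric}
\begin{itemize}
\item[(a)] If $\|\xi-\theta\|_\theta\le\varepsilon\le1/4$, then $\rho(\theta,\xi)\le4\varepsilon$.
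\item[(b)] If $\rho(\theta,\xi)\le s$, then $\cp(\xi)\subset\cp(\theta/(2e^s))$, $\varphi(\xi)\le(2e^s)^d\varphi(\theta)$ and $\|\xi\|_\theta\le2e^s$.
\item[(c)] The convex hull of a $\rho$-ball of radius $s$ lies in the concentric ball of radius $2s$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $z\in K$ with $\ell_\theta(z)=0$. In (a), convexity gives $|(\xi-\theta)\cdot(x-z)|\le\varepsilon(1+\ell_\theta(x))$ on $K$. So $f(x)=\xi\cdot(z-x)$ satisfies $|f-\ell_\theta|\le\varepsilon(1+\ell_\theta)$ and $-\varepsilon\le\min_Kf\le0$. Since $\ell_\xi=f-\min_Kf$, we get $|\ell_\xi-\ell_\theta|\le2\varepsilon(1+\ell_\theta)$, which proves (a). Part (b) follows from the definition and \eqref{eq:scale}.

For (c), let $\xi=\sum\mu_ip_i$ be a convex combination with $\rho(\theta,p_i)\le s$. Then $\sum\mu_i(1+\ell_{p_i})=1+\ell_\xi+\delta$ with a constant $\delta\ge0$, and evaluation at $z$ gives $\delta\le e^s-1$. This function is therefore within a factor $e^s$ of both $1+\ell_\xi$ and $1+\ell_\theta$.
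\end{proof}

\section{Proof of Theorem \ref{thm:main}, Step 1: Reduction}\label{sec:1}

\begin{proposition}\label{prop:red}
For a convex body $K\subset\RR^d$ we have $\EE f_k(K_n)\asymp F_K(\log n)$. In the spherical setting \eqref{eq:cone} we have $\EE f_{d-1}(K_n^{(s)})\asymp\Phi(\log n)$, where $\Phi=F_B$ if $j=d+1$ and $\Phi(R)=\int_0^RF_B$ if $j\le d$.
\end{proposition}

\begin{proof}
Assume $|B|=1$. Put $P=\{(\tau x,\tau):x\in B,\ 0\le\tau\le1\}$, and let $L_0$ be the product of $P$ with the unit ball of $\RR^{d+1-j}$. In both settings we count the facets of the positive hull of $n$ uniform points in a convex body $L$ that lies between two positive multiples of $L_0$. In the Euclidean setting, $B=K$ and $L=P$. In the spherical setting, $L$ is a linear image of the part of $\pos K$ in the unit ball.

Let $v(z)=|\{x\in L:z\cdot x\ge0\}|/|L|$ and $\mu_L(t)=|\{z:h_L(z)\le1,\ v(z)\ge t\}|$. We claim that
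\begin{equation}\label{eq:mu}
\mu_L(e^{-R})\asymp e^R\Phi(R).
\end{equation}
By \eqref{eq:F} for $B$, the function $\Phi$ is non-decreasing and $\Phi(R+r)\lesssim e^{(d-1)r}\Phi(R)$. Replacing $L$ by $L_0$ changes $v$ and $h_L$ by bounded factors, so it suffices to prove \eqref{eq:mu} for $L_0$.

If $j=d+1$, write $z=(\theta,\beta-h_B(\theta))$. Then $v(z)=0$ for $\beta\le0$. For $\beta>0$ we have $h_P(z)=\beta$ and $v(z)=\varphi_B(\theta/\beta)$. Integration over $0<\beta\le1$ gives \eqref{eq:mu}.

If $j\le d$, write $z=(\theta,\beta-h_B(\theta),b)$ and $\lambda=2-\beta$. Then
\[
z\cdot(\tau x,\tau,w)=\tau(\beta-\ell_\theta(x))+b\cdot w,\qquad h_{L_0}(z)=\max\{\beta,0\}+|b|.
\]
If $h_{L_0}(z)\le1$, this scalar product can be non-negative only when $\tau(\ell_\theta(x)+\lambda)\le3$. If $\beta\le0$ and $\frac12\le|b|\le1$, it is non-negative whenever $\tau(\ell_\theta(x)+\lambda)\le\frac14\le b\cdot w$. Hence $v(z)$ is bounded above in the first range, and below in the second, by a constant multiple of
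\[
\int_B(\ell_\theta(x)+\lambda)^{-j}\dint x\asymp\lambda^{-j}\varphi_B(\theta/\lambda).
\]
This comparison is uniform, by a dyadic decomposition and \eqref{eq:scale} in dimension $j-1$. The set of $\theta$ for which the right side is at least $e^{-R}$ has volume $e^R\lambda^{-1}F_B(R-j\log\lambda)$. Integration over $\lambda\ge1$, respectively $\lambda\ge2$, gives \eqref{eq:mu}.

For a unit vector $z$ let $A(z)$ be the $d$-volume of $L\cap z^\perp$. This section is convex and contains the origin. By John's theorem, the integral of $|\det(x_1,\dots,x_d)|$ over $(L\cap z^\perp)^d$ is comparable to $A(z)^{d+1}$. The linear Blaschke--Petkantschin formula \cite[Theorem 7.2.1]{SW} shows that the expected facet number has the order of
\begin{equation}\label{eq:BP}
n^d\int_{\Sp^d}A(z)^{d+1}(1-v(z))^{n-d}\dint z.
\end{equation}
The directions with $v>1/2$ contribute $O(n^d2^{-n})$, and those with $v=0$ contribute nothing.

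If $0<v\le1/2$, then $A$ is comparable to $v/h_L$. Indeed, an inscribed cone gives $|L|v\ge Ah_L/(d+1)$. If all parallel sections on the positive side have volume at most $2^dA$, then $|L|v\le2^dAh_L$. Otherwise, by the Brunn--Minkowski inequality, the negative side has width at most $h_L$ and sections of volume at most $A$. In that case $|L|v\le|L|(1-v)\le Ah_L$.

In polar coordinates, $\int_{\{v\ge t\}}h_L^{-d-1}\dint z=(d+1)\mu_L(t)$. Splitting \eqref{eq:BP} according to $2^i\le nv<2^{i+1}$, we bound it by a constant times
\[
\frac1n\sum_{i\in\ZZ}2^{i(d+1)}e^{-2^{i-1}}\mu_L(2^i/n)+n^d2^{-n}\lesssim\Phi(\log n).
\]
For the lower bound we integrate over $1\le nv<q$. By \eqref{eq:mu} and the monotonicity of $\Phi$, we have $\mu_L(q/n)\le\frac12\mu_L(1/n)$ for a large fixed $q$. This proves the assertions for facets, and \eqref{eq:wet} gives the other $k$.
\end{proof}

Theorem \ref{thm:sphere} follows from this proposition and Theorem \ref{thm:main} applied to $B$. By \eqref{eq:BL}, \eqref{eq:wet} and \eqref{eq:Wslope}, we also have $F(R)\to\infty$ and, for large $R$ and uniformly in $r\ge0$,
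\begin{equation}\label{eq:slope}
F(R+r)\lesssim e^{\frac{d-1}{d+1}r}F(R).
\end{equation}

\section{Proof of Theorem \ref{thm:main}, Step 2: A sparse covering}\label{sec:2}

Lang and Schlichenmaier \cite{LS} proved that every homogeneous Hadamard manifold has finite Nagata dimension. This means that there is a constant $C$ such that, for every $s>0$, the manifold has a cover by sets of diameter at most $Cs$ for which each set of diameter at most $s$ meets at most $C$ members. The theorem applies to the positive definite quadratic forms on $\RR^{d+1}$ with their usual $GL$-invariant Riemannian metric.

On the $(d+1)$-dimensional space of affine functions consider the norms $N_\theta(f)=\max_K|f|/(1+\ell_\theta)$. They satisfy
\[
\rho(\theta,\xi)=\sup_{f\ne0}\big|\log\big(N_\theta(f)/N_\xi(f)\big)\big|.
\]
Replacing each $N_\theta$ by its John norm gives a quasi-isometric embedding of $(\RR^d,\rho)$ into the space of quadratic forms, with constants depending only on $d$. Pulling back the covers, we obtain the following statement.
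\begin{itemize}
\item[(N)] For every $s\ge1$ there is a countable cover $(U_i)$ of $\RR^d$ by non-empty sets of $\rho$-diameter at most $Cs$ such that every $\rho$-ball of radius $2s$ meets at most $C$ of them.
\end{itemize}

\begin{proposition}\label{prop:cover}
For $R\ge0$ and $s\ge1$ there are $N\le Cs^{1-d}F(R+Cs)$ bases $(u_1,\dots,u_d)$ of $\RR^d$, each satisfying
\[
\min_K\sum_{i=1}^d\ell_{u_i}\le1,\qquad|\det(u_1,\dots,u_d)|\le e^{R+Cs},
\]
whose parallelotopes $\{\sum a_iu_i:0<a_i\le1\}$ cover $D(R)$ up to a null set.
\end{proposition}

\begin{proof}
Take the cover in (N), choose $p_i\in U_i$, and put $\psi_i=\max\{0,1-\rho(\cdot,U_i)/s\}$. Let $E_i$ be independent and uniform on $[0,\frac12]$, and define
\[
A_i=\big\{\theta:\psi_i(\theta)+E_i\ge\psi_l(\theta)+E_l\text{ for all }l\big\}.
\]
Since $\max_i\psi_i=1$, we have $\psi_i\ge\frac12$ on $A_i$. The $A_i$ form a locally finite closed cover, and $\rho(\theta,p_i)\le\sigma:=C_1s$ on $A_i$, where $C_1\ge1$.

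We first show that for every $\xi\in\RR^d$ there is $\theta$ with
\begin{equation}\label{eq:degree}
\xi\in\conv\{p_i:\theta\in A_i\}.
\end{equation}
For $\varepsilon<\frac12$, take a partition of unity $(\chi_i)$ subordinate to the $\varepsilon$-neighbourhoods of the $A_i$ in the metric $\rho$, and let $\Psi_\varepsilon=\sum\chi_ip_i$. By Lemma \ref{lem:metric}(c), the segment $[\theta,\Psi_\varepsilon(\theta)]$ stays within distance $2\sigma+1$ of $\theta$. It thus avoids $\xi$ when $|\theta|$ is large. By homotopy invariance of the Brouwer degree, $\Psi_\varepsilon(\theta_\varepsilon)=\xi$ for some $\theta_\varepsilon$. These points are bounded, and a limit point as $\varepsilon\to0$ satisfies \eqref{eq:degree}.

In \eqref{eq:degree} we have $\rho(\theta,\xi)\le2\sigma$, and so $|\log\varphi(\theta)-\log\varphi(\xi)|\le3d\sigma$. Put
\[
\lambda=de^\sigma,\qquad R'=R+d\log\lambda+1,\qquad\Omega=D(R'+3d\sigma)\setminus D(R'-1-3d\sigma).
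\]
Call a set $I$ of $d+1$ indices \emph{active} if $\Omega\cap\bigcap_{i\in I}A_i\ne\emptyset$. By \eqref{eq:degree} and Carath\'eodory's theorem, the simplices $\conv\{p_i:i\in I\}$ with $I$ active cover almost all of $S(R')$.

Next we count the active sets. If $I=\{i_0,\dots,i_d\}$ is active, then the random vector $(E_{i_l}-E_{i_0})_{l=1}^d$ lies in the image of
\[
\Omega_I=\Omega\cap\bigcap_{i\in I}\{\psi_i>0\}
\]
under the map $(\psi_{i_0}-\psi_{i_l})_{l=1}^d$. The density of this random vector is at most $2^d$. By Lemma \ref{lem:metric}(a), each $\psi_i$ is locally Lipschitz, with $\nabla\psi_i(\theta)\in\frac4s(\cp(\theta)-\cp(\theta))$ almost everywhere. The Jacobian of the map is therefore at most $Cs^{-d}\varphi(\theta)$. Each $\theta$ lies in at most $C$ of the sets $\Omega_I$. By the area formula and \eqref{eq:shell}, the expected number of active sets is at most
\[
Cs^{-d}\int_\Omega\varphi\le Cs^{1-d}F(R+Cs).
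\]
Fix an outcome satisfying this bound.

As bases we take all linearly independent $d$-tuples from $\{p_i/\lambda:i\in I\}$, with $I$ active. Given such an $I$, choose $\theta\in\Omega\cap\bigcap_{i\in I}A_i$ and $z\in K$ with $\ell_\theta(z)=0$. Then $\ell_{p_i}(z)\le e^\sigma$, which gives the first required inequality. Also $\|p_i\|_\theta\le2e^\sigma$, so the determinants are at most $C/\varphi(\theta)\le e^{R+Cs}$.

By Carath\'eodory's theorem, the parallelotopes cover almost all of $\{\tau\xi:\xi\in S(R'),\ 0<\tau\le1/\lambda\}$. This set contains $D(R)\setminus\{0\}$. Indeed, every ray from the origin meets $S(R')$ in an interval of positive length, and \eqref{eq:scale} gives $\xi/\lambda\notin D(R)$ for $\xi\in S(R')$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}, Step 3: Necessity}\label{sec:3}

\subsection{Estimate for one basis}

Fix a basis $u=(u_1,\dots,u_d)$ and write $\ell_i=\ell_{u_i}$. We call a representation $\theta=\sum a_iu_i$ with $a\in(0,\infty)^d$ \emph{tight} if $\min_K\sum a_i\ell_i\le1$. This minimum is the constant difference between $\sum a_i\ell_i$ and $\ell_\theta$. Tightness is preserved when coefficients are decreased. For tight $a$ put
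\[
Y(a)=\{x\in K:a_i\ell_i(x)\le2\text{ for all }i\},\qquad\Lambda_a(x)=\tfrac12\big(a_i\ell_i(x)\big)_{i=1}^d.
\]
Then $\Lambda_aY(a)\subset[0,1]^d$ and
\begin{equation}\label{eq:Y}
\cp(\theta)\subset Y(a)\subset\cp(\theta/(2d)).
\end{equation}
For $J\subset\{1,\dots,d\}$ let $p_J(a)$ be the volume of the coordinate projection of $\Lambda_aY(a)$ onto $\RR^J$, with $p_\emptyset=1$. The \emph{density} of the representation is
\begin{equation}\label{eq:g}
g(a)=|\Lambda_aY(a)|=2^{-d}\,|\det u|\,a_1\cdots a_d\,|Y(a)|.
\end{equation}
It satisfies $0<g\le p_Jp_{J^c}\le p_J\le1$. In the coordinates $t_i=-\log a_i$ we have
\begin{equation}\label{eq:dt}
\varphi(\theta)\dint\theta\le2^dg\dint t.
\end{equation}

Let $H\ge1$. Obtain $a^J$ from $a$ by multiplying the coefficients in $J$ by $e^{-H}$, and put $\theta^J=\sum a_i^Ju_i$. We call the representation \emph{$H$-inherited} if
\begin{equation}\label{eq:inh}
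\varphi(\theta^J)\ge c_0e^{|J|H}\varphi(\theta)\qquad\text{for some }J\ne\emptyset.
\end{equation}
The constant $c_0\le1$ is fixed by the next lemma.

\begin{lemma}\label{lem:one}
If $c_0$ is small enough, then for every basis and every $H\ge1$ the integral of $\varphi$ over the tight points that are not $H$-inherited is at most $CH^d$.
\end{lemma}

\begin{proof}
The \emph{signature} of $a$ is the family $(\lfloor-\log p_J(a)\rfloor)_J$. It determines $\nu=\lfloor-\log g(a)\rfloor$, and there are at most $(\nu+1)^{2^d}$ signatures with a given $\nu$. Put $q=q_0+\nu$, with a large constant $q_0$.

Suppose that $a$ and $a'$ are tight, have the same signature, and satisfy $a_i'=a_ie^{-qHm_i}$, where $m\in\ZZ^d$ and $\bar m=\max m_i\ge1$. We claim that $a$ is $H$-inherited. Let
\[
J=\{i:m_i=\bar m\},\qquad\varepsilon=\tfrac12e^{H-qH\bar m},\qquad Z=(1-\varepsilon)Y(a)+\varepsilon Y(a')\subset K.
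\]
Then $\Lambda_{a^J}Z=A+A'$, where $A=(1-\varepsilon)\Lambda_{a^J}Y(a)\subset[0,1]^d$ and $A'=\varepsilon\Lambda_{a^J}Y(a')$.

The projection of $A$ onto $\RR^{J^c}$ has volume at least $2^{-d}p_{J^c}(a)$. The $J$-coordinates of $A'$ are those of $\frac12\Lambda_{a'}Y(a')$. So the projection of $A'$ onto $\RR^J$ has volume at least $2^{-d}p_J(a')\ge cp_J(a)$. The remaining coordinates of $A'$ lie in $[0,\frac12e^{-(q-1)H}]$.

Choose a $|J^c|$-simplex in $A$ and a $|J|$-simplex in $A'$ whose respective projections have maximal volume. The determinant of their $d$ edge vectors, taken from one vertex of each, has absolute value at least
\[
cp_{J^c}(a)p_J(a)-Ce^{-(q-1)H}\ge cg(a)-Ce^{-q_0-\nu}.
\]
For large $q_0$ this gives $|A+A'|\ge cg(a)$. By \eqref{eq:g}, it follows that $|Z|\ge ce^{|J|H}|Y(a)|$. Since $A+A'\subset[0,\frac32]^d$, we have $\ell_{\theta^J}\le\sum a_i^J\ell_i\le3d$ on $Z$. Hence $\varphi(\theta^J)\ge(3d)^{-d}|Z|$, which proves the claim.

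If $m\ne0$, then $m$ or $-m$ has a positive entry. So, in the coordinates $t$, no two non-inherited points with the same signature differ by a non-zero vector of $qH\ZZ^d$. Their set has measure at most $(qH)^d$. By \eqref{eq:dt}, the required integral is at most
\[
2^d\sum_{\nu\ge0}e^{-\nu}(\nu+1)^{2^d}(q_0+\nu)^dH^d\le CH^d.\qedhere
\]
\end{proof}

\subsection{Estimate for the inherited points}

The parallelotopes of Proposition \ref{prop:cover} may overlap, so we need a bound that treats all bases at once. Its proof uses Minty's parametrization of monotone sets \cite{M}.

\begin{lemma}\label{lem:all}
Let $0<\eta\le1$, $H\ge1$ and $r\ge0$. Consider the points of $S(r)$ that have, in some basis, an $H$-inherited tight representation of density at least $\eta$. They form a set of outer measure at most $C\eta^{-d-1}e^rF(r-H+C)$.
\end{lemma}

\begin{proof}
For each such $\theta$ choose a representation and a set $J$ as in \eqref{eq:inh}, and put $w=\theta^J$. It suffices to treat a fixed value of $j=|J|$. By \eqref{eq:inh}, \eqref{eq:Y}, \eqref{eq:g} and $g(a^J)\le1$,
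\begin{equation}\label{eq:w}
ce^{jH-r}\le\varphi(w)\le C\eta^{-1}e^{jH-r},\qquad g(a^J)\ge c\eta.
\end{equation}

Write $M(\xi)=\{\xi':\|\xi'-\xi\|_\xi\le\frac14\}$. Among the points $w$ choose a maximal family $w_1,\dots,w_m$ whose sets $M(w_l)$ are disjoint. By Lemma \ref{lem:metric} and \eqref{eq:w}, these sets lie in $D(r-jH+C)$ and have volume at least $c\eta e^{r-jH}$. Thus $m\le C\eta^{-1}F(r-H+C)$. Every $w$ has $\rho$-distance at most $2$ from some $w_l$. It remains to show that the points $\theta$ belonging to one $w_l$ have outer measure at most $C\eta^{-d}e^r$.

Choose affine coordinates in which $\cp(w_l)$ lies between the centred balls of radii $1$ and $d$, and use the dual coordinates for functionals. By Lemma \ref{lem:metric}(b) and \eqref{eq:Y}, the set $Y(a^J)$ contains a ball of radius $c$ and lies in the centred ball of radius $C$. Let $Q$ be the matrix with rows $a_i^Ju_i$. It maps $Y(a^J)$ into a cube of side $2$, onto a set of volume at least $c\eta$. Hence $\|Q\|\le C$ and $\|Q^{-1}\|\le C/\eta$. In particular, $|e^{-H}\theta|\le C$.

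Let $V$ be the span of $\{u_i:i\in J\}$. The convex set $\Lambda_a\cp(\theta)\subset[0,1]^d$ has volume at least $c\eta$, so it contains a ball of radius $c\eta$. On $V^\perp$, the linear part of $\Lambda_a$ equals $-Q/2$. Therefore $\cp(\theta)$ contains a translate of the ball of radius $c\eta$ in $V^\perp$. On the other hand, for $\zeta=\sum_{i\in J}\beta_ia_i^Ju_i\in V$ we have
\[
\|e^H\zeta\|_\theta\le2\sum_{i\in J}|\beta_i|\le C|\zeta|/\eta.
\]
So $e^{-H}M(\theta)$ contains the ball of radius $c\eta$ in $e^{-H}\theta+V$ centred at $e^{-H}\theta$.

Let $\cp'(\theta)$ be $\cp(\theta)$ shrunk by the factor $\frac12$ about its centroid. We have shown that
\[
U(\theta)=\cp'(\theta)+e^{-H}M(\theta)
\]
contains a $d$-dimensional ball of radius $c\eta$ whose centre has norm at most $C$. Hence there are $C\eta^{-d}$ points such that every $U(\theta)$ contains one of them.

Suppose that $U(\theta)$ and $U(\theta')$ have a common point $x+e^{-H}\xi=x'+e^{-H}\xi'$. By Lemma \ref{lem:metric}(a), both $\ell_\xi(x)$ and $\ell_{\xi'}(x')$ are at most $C$. Consequently,
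\[
\ell_\xi(x')+\ell_{\xi'}(x)=\ell_\xi(x)+\ell_{\xi'}(x')-e^H|x-x'|^2\le C,
\]
and so $\ell_{\theta'}(x)\le C$. The maximum of a non-negative affine function on $\cp(\theta)$ is at most $2(d+1)$ times its value at any point of $\cp'(\theta)$. It follows that $\|\theta'\|_\theta\le C$. This condition does not depend on the coordinates. In the original ones it confines $\theta'$ to a set of volume at most $C/\varphi(\theta)\le Ce^r$. Summing over the $C\eta^{-d}$ points completes the proof.
\end{proof}

\subsection{An inequality between three scales}

\begin{proposition}\label{prop:step}
Let $\gamma=0$ for $d\le3$ and $\gamma=d(d+1)$ for $d\ge4$. For $b\ge0$ and $T,\lambda\ge1$,
\begin{equation}\label{eq:step}
F(b+T)\le C\lambda^\gamma F(b)+C\lambda^{1-d}F(b+\lambda T).
\end{equation}
\end{proposition}

\begin{proof}
By monotonicity we may assume $\lambda\ge C_2$, with $C_2$ large. Apply Proposition \ref{prop:cover} with $R=b+2T$ and $s=\lambda T/C_2\ge T$. It gives $N$ bases, where
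\begin{equation}\label{eq:N}
NT^{d-1}\le C\lambda^{1-d}F(b+\lambda T),
\end{equation}
and all points of their parallelotopes are tight. Put $H=2T+C_3$, with $C_3$ large.

Let first $d\ge4$, and put $\eta=\lambda^{-d}$. Let $X$ consist of the points of $D(R)\setminus D(b)$ whose representation in one of the parallelotopes is not $H$-inherited or has density less than $\eta$. Each parallelotope contributes to $\int_X\varphi$ as follows.
\begin{itemize}
\item The non-inherited points contribute at most $CT^d$, by Lemma \ref{lem:one}.
\item The points with $\min a_i\le e^{-C_4s}$ contribute at most $e^{-b}\,d\,e^{-C_4s}e^{R+Cs}\le d$, if $C_4$ is large.
\item The remaining points of density less than $\eta$ contribute at most $2^d\eta(C_4s)^d\le CT^d$, by \eqref{eq:dt}.
\end{itemize}
Thus $\int_X\varphi\le CNT^d$. One of the disjoint shells $S(b+T+i)$, $0\le i\le\lfloor T\rfloor$, say $S(r)$, therefore satisfies $e^{-r}|X\cap S(r)|\le CNT^{d-1}$. Lemma \ref{lem:all} applies to almost all of $S(r)\setminus X$, and $r-H+C\le b$. With \eqref{eq:shell} we obtain
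\[
F(b+T)\le F(r)\le C\eta^{-d-1}F(b)+CNT^{d-1},
\]
and \eqref{eq:N} gives \eqref{eq:step}.

For $d\le3$ we can remove the overlaps. Let $P=\bigcap_u\{\ell_u\ge0\}$, where $u$ runs through all vectors of the $N$ bases. These vectors positively span $\RR^d$, so $P$ is a polytope with at most $dN$ facets. Triangulate its normal fan without adding rays. This produces at most $CN$ simplicial cones with disjoint interiors, by Euler's formula when $d=3$.

The original tight representations and the sublinearity of $h_P$ show that $h_P\le h_K+1$ almost everywhere on $D(R)$. On each new cone $h_P$ is linear, and it agrees with $h_K$ on the generators. Hence almost every point of $D(R)$ is tight in the new cone that contains it.

Let $X$ be the set of these points that are not $H$-inherited, and choose $r$ as before. For a fixed $J\ne\emptyset$, the map $\theta\mapsto\theta^J$ preserves each open cone. It is thus injective, with Jacobian $e^{-|J|H}$. It sends the points of $S(r)$ that satisfy \eqref{eq:inh} for this $J$ into $D(r-|J|H+\log(1/c_0))$. Their volume is therefore at most $c_0^{-1}e^rF(b)$. Summing over $J$ gives $F(r)\le CF(b)+CNT^{d-1}$.
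\end{proof}

We deduce that there are $M>1$ and $\kappa_d\ge0$, depending only on $d$, such that for $b\ge0$ and $T,\lambda\ge1$,
\begin{equation}\label{eq:persist}
F(b+T)\ge MF(b)\quad\Longrightarrow\quad F(b+\lambda T)\ge\frac{c\,\lambda^{d-1}}{(1+\log\lambda)^{\kappa_d}}F(b+T).
\end{equation}
For $d\le3$ this is immediate from \eqref{eq:step}, with $\kappa_d=0$. For $d\ge4$ it follows by the iteration in Appendix \ref{app:1}. Theorem \ref{thm:three} follows from \eqref{eq:persist} and Proposition \ref{prop:red}, with $b=\log n_0$ and $T=\log(n_1/n_0)$. Here \eqref{eq:F} ensures $T\ge1$ once $M_K$ is large.

\subsection{Conclusion for part (i)}

From now on put $\alpha=1/(d+1)$ and
\[
\Gamma(x)=\begin{cases}e^{\alpha x},&x\le0,\\1+\alpha x,&x\ge0.\end{cases}
\]
All positive multiples of translates of $\Gamma$ are $d$-admissible. So is any finite-valued supremum of such functions.

For a large integer $\tau$ let $b$ be the largest integer with $MF(b)\le F(\tau)$. Then $T=\tau-b\ge1$, and $b\to\infty$ as $\tau\to\infty$. By \eqref{eq:F} we also have $F(b)\ge cF(\tau)$. Define
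\[
G_\tau(R)=T^{-1}F(\tau)^{1/(d-1)}\,\Gamma(R-b).
\]
Then $G_\tau(\tau)^{d-1}\ge cF(\tau)$. We claim that $G_\tau(R)^{d-1}\lesssim F(R)(\log R)^{\kappa_d}$ for large $R$, uniformly in $\tau$. For $R\le b$ this follows from \eqref{eq:slope}. For $b\le R\le\tau$ it follows from $F(R)\ge cF(\tau)$. For $R\ge\tau$ it follows from \eqref{eq:persist} with $\lambda=(R-b)/T\le R$.

Hence $G=\sup_\tau G_\tau$ is $d$-admissible, and
\[
F(R)\lesssim G(R)^{d-1}\lesssim F(R)(\log R)^{\kappa_d}.
\]
By Proposition \ref{prop:red}, part (i) is proved.

\section{Proof of Theorem \ref{thm:main}, Step 4: Construction}\label{sec:4}

We build $K$ by stacking polytopes. Each of them resembles a paraboloid down to a prescribed scale.

\subsection{The building blocks}

Take a simplex $\Sigma$ with a distinguished facet $\Delta$, and truncate the opposite vertex. The resulting polytope $P$ has $d\ge2$ simple vertices outside $\Delta$. Cut off one of them by a hyperplane. This divides $P$ into a polytope $Q\supset\Delta$ and a simplex $\Sigma'$, with common facet $\Delta'$.

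Choose affine coordinates $(x,y)\in\RR^{d-1}\times\RR$ in which another of these vertices is the origin, $P\subset\{\|x\|_\infty\le y\le1\}$, and the positive $y$-axis enters the interior of $P$. Fix small $\varepsilon,\delta\in(0,\frac12)$ such that $\{y\le d\varepsilon\}$ misses $\Delta\cup\Sigma'$ and
\[
[-2\delta,2\delta]^{d-1}\times[\varepsilon,(d+1)\varepsilon]\subset\operatorname{int}Q.
\]
All these choices depend only on $d$.

For $m\in\{1,2,4,\dots\}$ let $\chi_m$ be the piecewise linear interpolation of $t\mapsto t^2$ at the points of $\ZZ/m$. Put
\[
\psi_m(x)=\sum_{l=1}^{d-1}\chi_m(x_l),\qquad Q_m=Q\cap\{y\ge\varepsilon(1+\psi_m(x))\}.
\]
Then $Q_m\cup\Sigma'$ is convex, contains $\Delta$ and lies in $\Sigma$.

\begin{lemma}\label{lem:block}
Let $A$ be an invertible affine map, and define $r$ by $|\det A|=m^{d+1}e^{-r}$.
\begin{itemize}
\item[(a)] $W_{AQ_m}(e^{-R})\le C(m\Gamma(R-r))^{d-1}$ for all $R\in\RR$.
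\item[(b)] If a convex body $K$ coincides with $AQ_m$ in the interior of $AQ$, then $F_K(R)\ge c(m\Gamma(R-r))^{d-1}$ for $R\ge r+C$.
\end{itemize}
\end{lemma}

\begin{proof}
By scaling we may assume that $A$ is the identity, so $r=(d+1)\log m$.

(a) Write $m=2^p$. The sets $Q_{2^l}$ increase with $l$. Over each cube of the grid $2^{1-l}\ZZ^{d-1}$, the function $\psi_{2^{l-1}}$ is affine, and $\psi_{2^l}$ is convex with at most $C$ affine pieces. Their difference is at most $C4^{-l}$. Hence $Q_m$ is a union of convex polytopes with at most $C$ facets each, divided into generations $0\le l\le p$. Generation $l$ has at most $C2^{l(d-1)}$ members, each of volume at most $C2^{-l(d+1)}$. Triangulating them and using subadditivity gives
\[
W_{Q_m}(e^{-R})\le C\sum_{l=0}^p2^{l(d-1)}\,\omega\big(2^{-l(d+1)}e^R\big),
\]
where $\omega(t)=t$ for $t\le1$ and $\omega(t)=(1+\log t)^{d-1}$ for $t\ge1$. If $R\le r$, the terms decay geometrically on both sides of $2^l=e^{\alpha R}$, and the sum is at most $Ce^{\alpha(d-1)R}$. If $R\ge r$, the sum is at most $Cm^{d-1}(1+R-r)^{d-1}$.

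(b) Consider the pyramid $Z=\{\|x\|_1\le y\le1\}$ and $\theta=\lambda(u,-1)$, where $\lambda>0$ and $\|u\|_\infty<1$. This is an interior point of the normal cone at the apex. If $\lambda(1-\|u\|_\infty)\ge1$, then $\cp(\theta)$ is a cap of the cone $\{\|x\|_1\le y\}$. Integrating $e^{-\ell_\theta}$ over this cone gives
\[
\varphi_Z(\theta)=\frac{\lambda^{-d}}{d!}\prod_{l=1}^{d-1}\frac2{1-u_l^2}.
\]
Let $R\ge C$ and $1-\|u\|_\infty\ge e^{-R/(2d)}$, and let $\lambda_u$ make the right side equal to $e^{-R}$. The formula then applies for all $\lambda\in[\lambda_u/2,\lambda_u]$. So the part of $D_Z(R)$ in the normal cone at the apex has volume at least
\begin{equation}\label{eq:pyr}
c\int_{\{1-\|u\|_\infty\ge e^{-R/(2d)}\}}\lambda_u^d\dint u\ge ce^RR^{d-1}.
\end{equation}

There are at least $cm^{d-1}$ points $z\in\ZZ^{d-1}/m$ with $\|z\|_\infty\le\delta$. At each of them,
\[
\psi_m(z+h)=|z|^2+2z\cdot h+\|h\|_1/m\qquad\text{for }\|h\|_\infty\le1/m.
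\]
Therefore the affine map
\[
(x,y)\mapsto\Big(z+\frac{\delta x}m,\ \varepsilon\Big(1+|z|^2+\frac{2\delta\,z\cdot x}m+\frac{\delta y}{m^2}\Big)\Big),
\]
which has determinant $\varepsilon\delta^de^{-r}$, sends $Z$ to a subset of $K$ that coincides with $K$ near its apex. The normal cones of $K$ at these distinct vertices have disjoint interiors, and the caps of $K$ contain those of the pyramids. Summing \eqref{eq:pyr} after the change of coordinates gives $F_K(R)\ge cm^{d-1}(R-r)^{d-1}$ for $R\ge r+C$.
\end{proof}

\subsection{Conclusion for part (ii)}

If $G\asymp R$ we take a simplex, and if $G\asymp e^{\alpha R}$ we take a ball. Otherwise we apply Lemma \ref{lem:sparse} with a small $q$. Multiply the resulting $m_i$ by a common constant so that $m_1=1$, and round them up to powers of two. We obtain functions $G_i=m_i\Gamma(\cdot-r_i)$ with
\begin{equation}\label{eq:sum}
\sup_iG_i\asymp\sum_iG_i\asymp G,\qquad\frac{v_{i+1}}{v_i}\le\frac{|\Sigma'|}{|\Sigma|},\quad\text{where }v_i=m_i^{d+1}e^{-r_i}.
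\end{equation}
By the last inequality, we can successively choose affine maps $A_i$ with
\[
|\det A_i|=v_i,\qquad A_{i+1}\Delta=A_i\Delta',\qquad A_{i+1}\Sigma\subset A_i\Sigma'.
\]
Let $K$ be the closure of $\bigcup_iA_iQ_{m_i}$.

If $L$ is convex and $\Delta'\subset L\subset\Sigma'$, then $Q_m\cup L$ is convex, because every segment from $Q_m$ to $L$ passes through $\Delta'$. By downward induction, each union of finitely many consecutive blocks is convex. So $K$ is a convex body, and the blocks cover it up to a null set. The sets $A_iQ$ have disjoint interiors, so Lemma \ref{lem:block}(b) applies to every block.

Subadditivity, Lemma \ref{lem:block}(a) and \eqref{eq:sum} give
\[
W_K(e^{-R})\le C\sum_iG_i(R)^{d-1}\lesssim G(R)^{d-1}.
\]
Lemma \ref{lem:block}(b) gives $F_K(R)\ge cG_i(R)^{d-1}$ for $R\ge r_i+C$. By \eqref{eq:slope}, this extends to all large $R$, with a constant independent of $i$. Thus $F_K\gtrsim G^{d-1}$. By \eqref{eq:wet} and Proposition \ref{prop:red}, we conclude that $\EE f_k(K_n)\asymp G(\log n)^{d-1}$ for every $k$. \qed

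\appendix

\section{Estimates for functions of one variable}

\subsection{Iteration for Step 3}\label{app:1}

We prove \eqref{eq:persist} for $d\ge4$. Let $C_*\ge2$ be a constant for which \eqref{eq:step} holds. Put
\[
\lambda_i=(2C_*)^{(1+1/\gamma)^i},\qquad M=2C_*\lambda_0^\gamma,\qquad T_0=T,\qquad T_{i+1}=\lambda_iT_i.
\]
Suppose that $F(b+T_i)\ge2C_*\lambda_i^\gamma F(b)$, as is the case for $i=0$. Then \eqref{eq:step} gives
\begin{equation}\label{eq:it}
F(b+\lambda T_i)\ge\frac{\lambda^{d-1}}{2C_*}F(b+T_i),\qquad1\le\lambda\le\lambda_i.
\end{equation}
In particular, $F(b+T_{i+1})\ge\lambda_iF(b+T_i)\ge2C_*\lambda_{i+1}^\gamma F(b)$. So \eqref{eq:it} holds for all $i$.

If $T_i\le\lambda T<T_{i+1}$, multiplying these inequalities gives
\[
F(b+\lambda T)\ge(2C_*)^{-i-1}\lambda^{d-1}F(b+T).
\]
For $i\ge1$ we have $\log\lambda\ge\log\lambda_{i-1}\ge(1+1/\gamma)^{i-1}$. This proves \eqref{eq:persist} with $\kappa_d=\log(2C_*)/\log(1+1/\gamma)$.

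\subsection{Discretization for Step 4}

The following argument adapts the discretization of quasi-concave functions used in interpolation theory, see \cite{BK}.

\begin{lemma}\label{lem:sparse}
Let $G$ be $d$-admissible and $0<q\le\frac12$. Unless $G\asymp R$ or $G\asymp e^{\alpha R}$, there are non-decreasing sequences $m_i>0$ and $r_i$ such that $G_i=m_i\Gamma(\cdot-r_i)$ and $v_i=m_i^{d+1}e^{-r_i}$ satisfy
\[
\sup_iG_i\asymp\sum_iG_i\asymp G,\qquad v_{i+1}\le qv_i.
\]
\end{lemma}

\begin{proof}
Replacing $G$ by $\int_0^1G(\cdot+x)\dint x$ and increasing $R_0$, we may assume that $G$ is continuously differentiable with $0<G'\le\alpha G$. For $\tau\ge R_0$ put
\[
m(\tau)=\frac{G'(\tau)}\alpha,\qquad r(\tau)=\tau+\frac1\alpha-\frac{G(\tau)}{G'(\tau)}\le\tau,\qquad P_\tau=m(\tau)\Gamma(\cdot-r(\tau)).
\]
The linear part of $P_\tau$ is the tangent of $G$ at $\tau$. By convexity, $m$ and $r$ are non-decreasing.

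The ratio $P_\tau/G$ is non-decreasing up to $\tau$, equals $1$ at $\tau$, and is non-increasing afterwards. On the exponential part this follows from $G'\le\alpha G$. On the linear part it holds because $G'P_\tau-GP_\tau'$ is non-decreasing and vanishes at $\tau$.

Let $\tau_1=R_0$, and let $\tau_{i+1}$ be the least $\tau>\tau_i$ with
\begin{equation}\label{eq:choice}
\max\Big\{\frac{P_{\tau_i}(\tau)}{G(\tau)},\frac{P_\tau(\tau_i)}{G(\tau_i)}\Big\}=q.
\end{equation}

Suppose first that no such $\tau$ exists for some $i$. If $G'$ is bounded, then $G\asymp R$. If $G'$ is unbounded, the first ratio in \eqref{eq:choice} tends to zero. So the second exceeds $q$ for large $\tau$, and $qG\le P_\tau\le G$ on $[\tau_i,\tau]$. Since $m(\tau)\to\infty$ and $P_\tau\le G$, we must have $r(\tau)\to\infty$. On $[\tau_i,r(\tau)]$ the function $P_\tau$ is a multiple of $e^{\alpha R}$. It follows that $G\asymp e^{\alpha R}$.

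In all other cases the sequence $(\tau_i)$ is infinite, and it tends to infinity by continuity. Put $G_i=P_{\tau_i}$. One of the two ratios in \eqref{eq:choice} equals $q$, so $\max\{G_i,G_{i+1}\}\ge qG$ on $[\tau_i,\tau_{i+1}]$.

Since $\Gamma$ is log-concave, $G_{i+1}/G_i$ is non-decreasing on $\RR$. It is at most $q$ at $\tau_i$ and at least $1/q$ at $\tau_{i+1}$. Hence on $[\tau_i,\tau_{i+1}]$ the functions $G_l$ decay geometrically as $l$ moves away from $\{i,i+1\}$, and $\sum_lG_l\le4G$. Finally, $G_i(R)=(v_ie^R)^\alpha$ for $R\le r_i$. Evaluating $G_{i+1}/G_i$ there gives $v_{i+1}\le q^{d+1}v_i$.
\end{proof}

\end{document}
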